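\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ol}{\overline}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\bsF}{\boldsymbol{F}}
\newcommand{\bsj}{{\boldsymbol{j}}}
\newcommand{\bsm}{{\boldsymbol{m}}}
\newcommand{\bsp}{{\boldsymbol{p}}}
\newcommand{\bsq}{{\boldsymbol{q}}}
\newcommand{\bsr}{{\boldsymbol{r}}}
\newcommand{\bss}{{\boldsymbol{s}}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
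\DeclareMathOperator{\Ext}{Ext}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\MHS}{\mathrm{MHS}}
\newcommand{\OF}{\mathrm{OF}}

\begin{document}

\title[Mixed Plectic Hodge Structures]{A Short Proof of the Filtered Description of Mixed Plectic Hodge Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The aim of this article is to simplify the proof of a theorem of Bannai, Hagihara, Kobayashi, Yamada, Yamamoto and Yasuda, which describes the mixed plectic Hodge structures of Nekov\'a\v{r} and Scholl by one weight filtration and a family of partial Hodge filtrations. We deduce the theorem by direct linear algebra from Deligne's classification of ordinary mixed Hodge structures. We also obtain their formula for the extension groups from an explicit resolution of the unit object.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

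Let $\cG$ be the tannakian fundamental group of the category of mixed $\bbR$-Hodge structures, and fix an integer $g\geq1$. (For $g=0$, the categories below reduce to that of vector spaces, and there is nothing to prove.) Following Nekov\'a\v{r} and Scholl \cite[\S16]{NS}, a finite dimensional representation of $\cG^g$ is called a \textit{mixed $g$-plectic $\bbR$-Hodge structure}. Bannai, Hagihara, Kobayashi, Yamada, Yamamoto and Yasuda \cite{B} described these representations in terms of filtrations, and calculated their extension groups. Our aim is to give short proofs of these results. The definitions and the statements are those of \cite{B}. The only result of Hodge theory that we assume is Deligne's description of ordinary mixed Hodge structures, which we recall in \S2.

The article proceeds as follows, with complex coefficients until the last section. In \S3, we consider the category $\OF^g_\bbC$ of \textit{orthogonal families}. Such a family consists of $g$ mixed $\bbC$-Hodge structures $(W^\mu_\bullet,F_\mu^\bullet,\ol F_\mu^\bullet)$ on one vector space, each of which is filtered by substructures of the others.

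\begin{proposition}[=Proposition \ref{prop: OF}; {\cite[Corollary 3.11]{B}}]\label{intro: OF}
Restriction to the $g$ factors of $\cG_\bbC^g$ gives an isomorphism of categories $\Rep_\bbC(\cG^g_\bbC)\cong\OF^g_\bbC$.
\end{proposition}

In \cite{B}, the equivalence is obtained by iterating a version of Deligne's theorem for general abelian categories. We only observe that orthogonality means that $g$ actions of $\cG_\bbC$ commute. According to \cite{B}, a similar result appears in the preprint \cite{NS2} of Nekov\'a\v{r} and Scholl. We have not compared our arguments with that preprint, and we claim no originality for this tannakian observation.

In \S4, we replace the $g$ weight filtrations by the total weight filtration
\begin{equation}\label{eq: total}
	W_n:=\sum_{n_1+\cdots+n_g=n}W^1_{n_1}\cap\cdots\cap W^g_{n_g}.
\end{equation}
The main theorem of \cite{B} asserts that this loses no information, and that the resulting objects are exactly those of the category $\MHS^g_\bbC$ of Definition \ref{def: MHS}.

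\begin{theorem}[=Theorem \ref{thm: main}; {\cite[Theorem 4.19]{B}}]
Passing to the total weight filtration gives an isomorphism of categories $\OF^g_\bbC\cong\MHS^g_\bbC$.
\end{theorem}

To go from $\OF^g_\bbC$ to $\MHS^g_\bbC$, the proof in \cite{B} uses two inductions on $g$, together with strictness and distributivity properties of mixed Hodge structures. We use instead a single operator, the product $t=t_1\cdots t_g$ of the $g$ Deligne operators. Every subspace occurring in the axioms is built from translates by $t^{\pm1}$ of sums of homogeneous components, and the axioms reduce to inequalities between indices. For the converse, \cite{B} treats the pure case first, and then argues by induction on the weight with a criterion for an extension to be a mixed Hodge structure. We replace these steps by one comparison in $\Gr^W$. What we keep from the original proof is the plectic Deligne splitting \cite[Proposition 4.10]{B}, which we reprove along the same lines in Lemmas \ref{lem: lift} and \ref{lem: splitting}.

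In \S5, we deduce the real case, and calculate the extension groups by the complex $\Lambda^\bullet$ of Definition \ref{def: Lambda}.

\begin{theorem}[=Theorem \ref{thm: Ext}; {\cite[Theorem 5.27]{B}}]
For a bounded complex $U^\bullet$ in $\Rep_\bbR(\cG^g)$ and $k\in\bbZ$, we have a canonical isomorphism
\[
	\Ext^k_{\Rep_\bbR(\cG^g)}(\bbR(0),U^\bullet)\cong H^k(\Lambda^\bullet(U^\bullet)).
\]
\end{theorem}

The proof in \cite{B} realizes every object as a subquotient of an exterior product, and kills cohomology classes one factor at a time. We show instead that $\Lambda^\bullet$ is represented by a projective resolution of $\bbR(0)$, once the weights are bounded below. This resolution is a truncated tensor power of the classical two-term resolution of the trivial module over a free algebra. For $g=1$, a resolution of this kind was used by Kapranov \cite[\S1.5]{K} to calculate absolute Hodge cohomology.

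\section{Mixed Hodge structures and Deligne's theorem}

In this section, we state Deligne's theorem in the form that we will need. Filtered vector spaces and representations are finite dimensional, and filtrations are finite. Lower indices denote ascending filtrations, and upper indices descending ones. We use the same letter for an object and for its underlying vector space. Given a grading $\{U^{r,s}\}$ and a condition $C$ on the index $(r,s)$, we write
\[
	U[C]:=\bigoplus_{(r,s)\text{ satisfies }C}U^{r,s},
\]
and similarly for gradings indexed by $(\bsr,\bss)\in\bbZ^g\times\bbZ^g$.

\begin{definition}
Filtrations $(W_\bullet,F^\bullet,\ol F^\bullet)$ on a $\bbC$-vector space $V$ form a \textit{mixed $\bbC$-Hodge structure} if $\Gr^W_nV=F^p\Gr^W_nV\oplus\ol F^{n+1-p}\Gr^W_nV$ for all $n,p\in\bbZ$. With the linear maps preserving the three filtrations, these objects form a category $\MHS_\bbC$.
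\end{definition}

This definition is symmetric in $F^\bullet$ and $\ol F^\bullet$. We take $\cG$ with respect to the fiber functor $\Gr^W$, and denote by $\cG_\bbC$ its base change to $\bbC$.

\begin{theorem}[Deligne {\cite[\S\S1--2]{D}}]\label{thm: Deligne}
\leavevmode
\begin{enumerate}
\item A representation of $\cG_\bbC$ on $V$ amounts to a bigrading $V=\bigoplus U^{p,q}$ and an automorphism $t$ of $V$ with $(t-1)U^{p,q}\subset U[r<p,\ s<q]$ for all $p,q$. A linear map is equivariant if and only if it preserves the bigrading and commutes with $t$. If $V=V_\bbR\otimes_\bbR\bbC$, then the representation is defined over $\bbR$ if and only if $\ol{U^{p,q}}=U^{q,p}$ and $\ol t=t^{-1}$.
\item The formulas
\[
	W_n:=U[r+s\leq n],\qquad F^p:=t\,U[r\geq p],\qquad \ol F^q:=t^{-1}U[s\geq q]
\]
define an equivalence of categories $\varphi:\Rep_\bbC(\cG_\bbC)\to\MHS_\bbC$.
\end{enumerate}
\end{theorem}

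See also \cite[\S\S2.1--2.2]{K}, where the complex case is stated in terms of $\delta=t^2$.

\begin{corollary}\label{cor: Deligne}
\leavevmode
\begin{enumerate}
\item Each mixed $\bbC$-Hodge structure on $V$ comes from exactly one action of $\cG_\bbC$ on $V$ itself. The morphisms in $\MHS_\bbC$ are the equivariant maps.
\item A subspace $X\subset V$ with the induced filtrations is a mixed $\bbC$-Hodge structure if and only if it is stable under this action.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The functor $\varphi$ does not change underlying spaces or maps. We obtain an action by transport along an isomorphism $\varphi(U)\cong V$. The second assertion is the fullness of $\varphi$, and applying it to the identity map gives uniqueness.

(2) If $X$ is a mixed $\bbC$-Hodge structure, then its inclusion is equivariant by (1). If $X$ is stable, then it is bigraded and $tX=X$, so the filtrations of $\varphi(X)$ are the induced ones.
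\end{proof}

\section{Orthogonal families and commuting actions}

In this section, we identify orthogonal families with representations of $\cG_\bbC^g$.

\begin{definition}[{\cite[Definition 3.8]{B}}]
A \textit{$g$-orthogonal family} is a $\bbC$-vector space $V$ with mixed $\bbC$-Hodge structures $(W^\mu_\bullet,F_\mu^\bullet,\ol F_\mu^\bullet)$ for $\mu=1,\ldots,g$, such that for $\nu\neq\mu$, the $\nu$-th filtrations induce a mixed $\bbC$-Hodge structure on each of the subspaces $W^\mu_l$, $F_\mu^l$, $\ol F_\mu^l$. With the linear maps preserving all the filtrations, these objects form a category $\OF^g_\bbC$.
\end{definition}

\begin{proposition}\label{prop: OF}
Applying $\varphi$ to the action of each factor gives an isomorphism of categories $\varphi^g:\Rep_\bbC(\cG^g_\bbC)\to\OF^g_\bbC$.
\end{proposition}

\begin{proof}
By Corollary \ref{cor: Deligne} (1), to give $g$ mixed $\bbC$-Hodge structures on $V$ is to give $g$ actions $\pi_1,\ldots,\pi_g$ of $\cG_\bbC$ on $V$, and the two notions of morphism agree. By Corollary \ref{cor: Deligne} (2), the family is orthogonal if and only if $\pi_\nu(\gamma)$ preserves the $\mu$-th filtrations for all $\nu\neq\mu$ and $\gamma\in\cG(\bbC)$. This says that $\pi_\nu(\gamma)$ is an endomorphism of the $\mu$-th mixed $\bbC$-Hodge structure, that is, that it commutes with $\pi_\mu$. Finally, $g$ commuting actions are the same as an action of $\cG_\bbC^g$.
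\end{proof}

\begin{remark}\label{rem: explicit}
Let $(\{U_\mu^{p,q}\},t_\mu)$ correspond to $\pi_\mu$. By Theorem \ref{thm: Deligne} (1), the commutant of $\pi_\mu$ is that of the set formed by $t_\mu$ and the projectors onto the $U_\mu^{p,q}$. Hence the actions commute with one another if and only if these $g$ sets do. A representation of $\cG_\bbC^g$ therefore amounts to a grading of $V$ by the subspaces $U^{\bsr,\bss}:=\bigcap_\mu U_\mu^{r_\mu,s_\mu}$ and commuting automorphisms $t_1,\ldots,t_g$, such that $t_\mu-1$ strictly lowers both $r_\mu$ and $s_\mu$ and leaves the other coordinates unchanged. The associated orthogonal family is
\begin{equation}\label{eq: explicit}
	W^\mu_n=U[r_\mu+s_\mu\leq n],\qquad F_\mu^p=t_\mu U[r_\mu\geq p],\qquad\ol F_\mu^q=t_\mu^{-1}U[s_\mu\geq q].
\end{equation}
\end{remark}

\section{Mixed plectic $\bbC$-Hodge structures}

In this section, we recall the category $\MHS^g_\bbC$, and then prove the two directions of the main theorem. For $\bsp\in\bbZ^g$, we put $|\bsp|:=p_1+\cdots+p_g$. Inequalities in $\bbZ^g$ are understood coordinatewise.

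\subsection{Definition of the category $\MHS^g_\bbC$}

Let $V$ be a $\bbC$-vector space with filtrations $W_\bullet$ and $F_\mu^\bullet,\ol F_\mu^\bullet$ for $\mu=1,\ldots,g$. For a subspace $X\subset V$, let $\Gr_nX$ be the image of $X\cap W_n$ in $W_n/W_{n-1}$, and let $\Gr X:=\bigoplus_n\Gr_nX$. Since $\dim\Gr X=\dim X$, we have
\begin{equation}\label{eq: compare}
	X\subset X'\ \text{ and }\ \Gr X'\subset\Gr X\quad\Longrightarrow\quad X=X'.
\end{equation}
The plectic and total Hodge filtrations are
\[
	\bsF^\bsp:=\bigcap_\mu F_\mu^{p_\mu},\qquad \ol\bsF^\bsq:=\bigcap_\mu\ol F_\mu^{q_\mu},\qquad
	F^p:=\sum_{|\bsp|=p}\bsF^\bsp,\qquad\ol F^q:=\sum_{|\bsq|=q}\ol\bsF^\bsq.
\]
For $\bsp,\bsq\in\bbZ^g$ and $n:=|\bsp+\bsq|$, we put
\begin{align*}
	H^{\bsp,\bsq}&:=\Gr_n\bsF^\bsp\cap\Gr_n\ol\bsF^\bsq,\\
	Z^{\bsp,\bsq}&:=\sum_{\bsj\geq\boldsymbol0}\bigl(\ol\bsF^{\bsq-\bsj}\cap W_{n-|\bsj|-1}\bigr),\\
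	A^{\bsp,\bsq}&:=\bsF^\bsp\cap W_n\cap\bigl((\ol\bsF^\bsq\cap W_n)+Z^{\bsp,\bsq}\bigr).
\end{align*}
Reduction modulo $W_{n-1}$ gives a map $\rho:A^{\bsp,\bsq}\to H^{\bsp,\bsq}$. For $I\subset\{1,\ldots,g\}$, we denote by $V^I$ the object obtained from $V$ by exchanging $F_\mu^\bullet$ and $\ol F_\mu^\bullet$ for all $\mu\in I$.

\begin{definition}[{\cite[Definitions 4.5 and 4.18]{B}}]\label{def: MHS}
Consider the following conditions on $V$.
\begin{enumerate}
\item[(a)] For all $n$ and $\bsp$, we have $\Gr_n\bsF^\bsp=\bigoplus_{\bsr\geq\bsp,\ |\bsr+\bss|=n}H^{\bsr,\bss}$.
\item[(b)] $(V,W_\bullet,F^\bullet,\ol F^\bullet)$ is a mixed $\bbC$-Hodge structure.
\item[(c)] For all $\bsp,\bsq$ and $n=|\bsp+\bsq|$, we have
\[
	\bigl((\bsF^\bsp\cap W_n)+(\ol\bsF^\bsq\cap W_n)\bigr)\cap W_{n-1}\subset(\bsF^\bsp\cap W_{n-1})+Z^{\bsp,\bsq}.
\]
\end{enumerate}
We call $V$ a \textit{mixed $g$-plectic $\bbC$-Hodge structure} if every $V^I$ satisfies (a), (b), (c), and if moreover
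\begin{enumerate}
\item[(d)] for all $\mu$ and $m$, the subspace $W^{I,\mu}_m:=\sum_{p_\mu+q_\mu\leq m}A^{\bsp,\bsq}(V^I)$ does not depend on $I$.
\end{enumerate}
With the linear maps preserving $W_\bullet$ and all $F_\mu^\bullet,\ol F_\mu^\bullet$, these objects form a category $\MHS^g_\bbC$.
\end{definition}

Conditions (a), (b), (c) for $V^I$ are the conditions (a$_I$), (b$_I$), (c$_I$) of \cite{B}. For $V$ in $\OF^g_\bbC$, let $T(V)$ be obtained by replacing the $W^\mu_\bullet$ with the filtration \eqref{eq: total}. For $V$ in $\MHS^g_\bbC$, let $P(V)$ be obtained by replacing $W_\bullet$ with the filtrations $W^\mu_\bullet:=W^{I,\mu}_\bullet$.

\begin{lemma}\label{lem: lift}
Condition \textup{(c)} holds if and only if $\rho:A^{\bsp,\bsq}\to H^{\bsp,\bsq}$ is surjective for all $\bsp,\bsq$.
\end{lemma}

\begin{proof}
The left hand side of (c) consists of the differences $x-y$, where $x\in\bsF^\bsp\cap W_n$ and $y\in\ol\bsF^\bsq\cap W_n$ lift the same class $h\in H^{\bsp,\bsq}$, and every $h$ occurs. The lifts of $h$ to $\bsF^\bsp\cap W_n$ form the coset $x+(\bsF^\bsp\cap W_{n-1})$. Since $\ol\bsF^\bsq\cap W_{n-1}\subset Z^{\bsp,\bsq}\subset W_{n-1}$, its lifts to $(\ol\bsF^\bsq\cap W_n)+Z^{\bsp,\bsq}$ form the coset $y+Z^{\bsp,\bsq}$. Thus $h$ lifts to $A^{\bsp,\bsq}$ if and only if these cosets meet, which means that $x-y$ lies in the right hand side of (c).
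\end{proof}

\subsection{The total weight filtration of an orthogonal family}

In this subsection, we verify the axioms for $T(V)$. For $g=1$, the formula for $A^{\bsp,\bsq}$ below is part of Deligne's theory \cite{D}.

\begin{proposition}\label{prop: T}
Let $V$ be an object in $\OF^g_\bbC$, written in the form \eqref{eq: explicit}, and let $t:=t_1\cdots t_g$. Then
\[
	A^{\bsp,\bsq}(T(V))=t\,U^{\bsp,\bsq}.
\]
Moreover, $T(V)$ is an object in $\MHS^g_\bbC$, and $P(T(V))=V$.
\end{proposition}

\begin{proof}
For $\nu\neq\mu$, the operator $t_\nu$ does not change $(r_\mu,s_\mu)$, so we may replace $t_\mu$ by $t$ in \eqref{eq: explicit}. Taking intersections and sums, we obtain $W_n=U[\,|\bsr+\bss|\leq n]$ and
\begin{align*}
	\bsF^\bsp&=t\,U[\bsr\geq\bsp],& F^p&=t\,U[\,|\bsr|\geq p],\\
	\ol\bsF^\bsq&=t^{-1}U[\bss\geq\bsq],&\ol F^q&=t^{-1}U[\,|\bss|\geq q].
\end{align*}
The operator $t$ preserves $W_\bullet$ and acts trivially on $\Gr_nV\cong U[\,|\bsr+\bss|=n]$, so the factors $t^{\pm1}$ disappear in $\Gr V$. Hence $H^{\bsp,\bsq}$ is the image of $U^{\bsp,\bsq}$, and (a) and (b) hold.

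Now fix $\bsp,\bsq$, let $n:=|\bsp+\bsq|$, and consider the function
\[
	d(\bsr,\bss):=|\bsr|+\sum_\mu\max(s_\mu,q_\mu).
\]
It is the least value of $|\bsr+\bss|+|\bsj|$ over all $\bsj\geq\boldsymbol0$ with $\bss\geq\bsq-\bsj$. Therefore $Z^{\bsp,\bsq}=t^{-1}U[d<n]$, and
\[
	(\ol\bsF^\bsq\cap W_n)+Z^{\bsp,\bsq}=t^{-1}D,\qquad\text{where}\quad D:=U[d<n]\oplus U[d=n,\ \bss\geq\bsq]\subset W_n.
\]
Each $t_\mu-1$ strictly lowers $d$, so $D$ is stable under $t$, and $t^{-1}D=tD$. It follows that
\[
	A^{\bsp,\bsq}=t\bigl(U[\bsr\geq\bsp]\cap D\bigr).
\]
If $\bsr\geq\bsp$, then $d\geq n$, with equality if and only if $\bsr=\bsp$ and $\bss\leq\bsq$. Thus $U[\bsr\geq\bsp]\cap D=U^{\bsp,\bsq}$, which proves the formula.

The formula shows that $\rho$ is surjective, which gives (c) by Lemma \ref{lem: lift}. It also shows that $W^{\emptyset,\mu}_m=tW^\mu_m=W^\mu_m$. Finally, exchanging $F_\mu^\bullet$ and $\ol F_\mu^\bullet$ for $\mu\in I$ turns $V$ into another orthogonal family with the same weight filtrations. Applying the above to this family, we see that $T(V)^I$ satisfies (a), (b), (c), and that $W^{I,\mu}_m=W^\mu_m$.
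\end{proof}

\subsection{The partial weight filtrations of a plectic structure}

In this subsection, we prove the converse and conclude the proof of the main theorem.

\begin{lemma}[plectic Deligne splitting]\label{lem: splitting}
If $V$ satisfies \textup{(a), (b), (c)}, then $V=\bigoplus A^{\bsr,\bss}$, and
\[
	W_n=A[\,|\bsr+\bss|\leq n],\qquad F_\mu^p=A[r_\mu\geq p],\qquad\Gr A[C]=H[C]
\]
for every condition $C$. In particular, $\Gr$ commutes with sums and intersections of subspaces of the form $A[C]$.
\end{lemma}

\begin{proof}
By its definition, $A^{\bsp,\bsq}$ is contained in the space $A^{|\bsp|,|\bsq|}$ attached to the ordinary mixed $\bbC$-Hodge structure (b). By the formula of Proposition \ref{prop: T} for $g=1$, the latter space meets $W_{|\bsp+\bsq|-1}$ trivially. Hence $\rho$ is injective, and it is bijective by Lemma \ref{lem: lift}.

Taking all $p_\mu\ll0$ in (a), we have $\Gr_nV=\bigoplus_{|\bsr+\bss|=n}H^{\bsr,\bss}$. Thus $W_n=W_{n-1}\oplus\bigoplus_{|\bsr+\bss|=n}A^{\bsr,\bss}$, which gives the grading of $V$ and the first and third formulas. The inclusion $A[\bsr\geq\bsp]\subset\bsF^\bsp$ is then an equality by (a) and \eqref{eq: compare}. Taking $p_\nu\ll0$ for $\nu\neq\mu$ gives the second formula.
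\end{proof}

\begin{proposition}\label{prop: P}
Let $V$ be an object in $\MHS^g_\bbC$. Then $P(V)$ is an object in $\OF^g_\bbC$, and $T(P(V))=V$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem: splitting}, the subspaces $W^\mu_m=A[r_\mu+s_\mu\leq m]$ form finite filtrations whose total filtration is $W_\bullet$. The lemma also gives
\begin{equation}\label{eq: Gr}
	\Gr W^\mu_m=H[r_\mu+s_\mu\leq m],\qquad\Gr F_\mu^p=H[r_\mu\geq p],\qquad\Gr\ol F_\mu^q=H[s_\mu\geq q],
\end{equation}
where for the last equality we apply it to $V^{\{1,\ldots,g\}}$, whose space $H^{\bss,\bsr}$ is the space $H^{\bsr,\bss}$ of $V$.

Fix $\nu$, and let $X$ be either $V$ or one of $W^\mu_l$, $F_\mu^l$, $\ol F_\mu^l$ with $\mu\neq\nu$. We must show that the $\nu$-th filtrations induce a mixed $\bbC$-Hodge structure on $X$. For $m,p\in\bbZ$, put
\[
	X_m:=X\cap W^\nu_m,\qquad Y:=X_{m-1}+(X_m\cap F_\nu^p),\qquad Y':=X_{m-1}+(X_m\cap\ol F_\nu^{m+1-p}).
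\]
The assertion to be proved is that $Y\cap Y'=X_{m-1}$ and $Y+Y'=X_m$.

Let $I:=\{\mu\}$ in the case $X=\ol F^l_\mu$, and $I:=\emptyset$ in the other cases. By Lemma \ref{lem: splitting} and (d), each of $X$, $W^\nu_{m-1}$, $W^\nu_m$, $F_\nu^p$ is a sum of components of the splitting of $V^I$. Likewise, each of $X$, $W^\nu_{m-1}$, $W^\nu_m$, $\ol F_\nu^{m+1-p}$ is a sum of components of the splitting of $V^{I\cup\{\nu\}}$. Hence $\Gr$ commutes with the sums and intersections defining $X_m$, $Y$ and $Y'$. By \eqref{eq: Gr}, we may write $\Gr X=H[C]$, and then
\begin{align*}
	\Gr X_m&=\Gr X_{m-1}\oplus H[C,\ r_\nu+s_\nu=m],\\
	\Gr Y&=\Gr X_{m-1}\oplus H[C,\ r_\nu+s_\nu=m,\ r_\nu\geq p],\\
	\Gr Y'&=\Gr X_{m-1}\oplus H[C,\ r_\nu+s_\nu=m,\ r_\nu<p].
\end{align*}
Consequently
\[
	\Gr(Y\cap Y')\subset\Gr Y\cap\Gr Y'=\Gr X_{m-1},\qquad
	\Gr X_m=\Gr Y+\Gr Y'\subset\Gr(Y+Y').
\]
By \eqref{eq: compare}, the inclusions $X_{m-1}\subset Y\cap Y'$ and $Y+Y'\subset X_m$ are equalities.
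\end{proof}

\begin{theorem}\label{thm: main}
The functors
\[
	\Rep_\bbC(\cG^g_\bbC)\xrightarrow{\ \varphi^g\ }\OF^g_\bbC\xrightarrow{\ T\ }\MHS^g_\bbC
\]
are isomorphisms of categories, and $P$ is the inverse of $T$.
\end{theorem}

\begin{proof}
The assertion for $\varphi^g$ is Proposition \ref{prop: OF}. By Propositions \ref{prop: T} and \ref{prop: P}, the constructions $T$ and $P$ are mutually inverse on objects. Both form the new filtrations from the old ones by sums and intersections, so a linear map preserving the old filtrations preserves the new ones. Hence they are mutually inverse functors.
\end{proof}

\section{Mixed plectic $\bbR$-Hodge structures and their extension groups}

In this section, we descend Theorem \ref{thm: main} to $\bbR$, and then calculate the extension groups in $\Rep_\bbR(\cG^g)$.

\subsection{Real structures}

Let $V_\bbR$ be an $\bbR$-vector space, and let $\sigma:v\mapsto\ol v$ be the conjugation of $V:=V_\bbR\otimes_\bbR\bbC$. An object of $\OF^g_\bbC$ or $\MHS^g_\bbC$ with underlying space $V$ is \textit{real} if $\sigma$ preserves its weight filtrations and exchanges $F_\mu^\bullet$ with $\ol F_\mu^\bullet$ for every $\mu$. The real objects and the morphisms commuting with $\sigma$ form the categories $\OF^g_\bbR$ and $\MHS^g_\bbR$.

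\begin{corollary}[{\cite[Theorem 5.7]{B}}]
The functors $\varphi^g$ and $T$ induce isomorphisms of categories $\Rep_\bbR(\cG^g)\cong\OF^g_\bbR\cong\MHS^g_\bbR$.
\end{corollary}

\begin{proof}
Let $(\{U^{\bsp,\bsq}\},\{t_\mu\})$ have filtrations $(W^\mu_\bullet,F_\mu^\bullet,\ol F_\mu^\bullet)$ and total weight filtration $W_\bullet$. By \eqref{eq: explicit}, the representation $(\{\sigma U^{\bsq,\bsp}\},\{\sigma t_\mu^{-1}\sigma\})$ has filtrations $(\sigma W^\mu_\bullet,\sigma\ol F_\mu^\bullet,\sigma F_\mu^\bullet)$ and total weight filtration $\sigma W_\bullet$. In each of the three categories, the first object is real if and only if it is equal to the second. By Theorem \ref{thm: main}, these three equalities are equivalent. The functors do not change the underlying maps, so real morphisms also correspond.
\end{proof}

\subsection{The functor $\Lambda^\bullet$ and the resolution of $\bbR(0)$}

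We describe an object $U$ of $\Rep_\bbR(\cG^g)$ by its complexification, with its conjugation and the data of Remark \ref{rem: explicit}. The trivial representation is denoted by $\bbR(0)$.

\begin{definition}[{\cite[\S5.3]{B}}]\label{def: Lambda}
For $\bsm\in\{0,1\}^g$, let $C_\bsm$ be the condition that $r_\mu=s_\mu=0$ whenever $m_\mu=0$, and $r_\mu,s_\mu<0$ whenever $m_\mu=1$. Put
\[
	\cA^\bsm(U):=\bigl\{v\in U[C_\bsm]\bigm|(-t_1)^{m_1}\cdots(-t_g)^{m_g}\ol v=v\bigr\}.
\]
These $\bbR$-vector spaces form a $g$-tuple complex, whose $\mu$-th differential is $t_\mu-1$. For a bounded complex $U^\bullet$, we let $\Lambda^\bullet(U^\bullet)$ be the total complex of $\cA^{\bullet,\ldots,\bullet}(U^\bullet)$.
\end{definition}

Fix $N\geq0$, and let $\sC_N\subset\Rep_\bbR(\cG^g)$ be the full abelian subcategory of objects $U$ such that $U^{\bsr,\bss}=0$ whenever $r_\mu+s_\mu<-N$ for some $\mu$. We will represent the functors $\cA^\bsm$ on $\sC_N$.

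Let $E_0$ be the free associative $\bbC$-algebra on generators $x_{ij}$ of bidegree $(-i,-j)$ for $i,j\geq1$, and let $E_1$ be its augmentation ideal. Let $Q_0$ be the quotient of $E_0$ by the span of the words of total degree $<-N$, and let $Q_1\subset Q_0$ be the image of $E_1$. The algebra $Q_0$ is finite dimensional, and $\tau:=1+\sum x_{ij}$ is a unit of $Q_0$. Let $\sigma$ be the antilinear ring endomorphism of $Q_0$ sending $x_{ij}$ to the component of $\tau^{-1}$ of bidegree $(-j,-i)$. It exchanges the two degrees, and $\sigma(\tau)=\tau^{-1}$. Since $\sigma^2$ preserves the bigrading and fixes $\tau$, it fixes every $x_{ij}$, hence $\sigma^2=1$.

With the conjugation $\sigma$, and with left multiplication by $\tau$ as the operator $t$, both $Q_0$ and $Q_1$ are objects in $\Rep_\bbR(\cG)$. They fit into an exact sequence
\begin{equation}\label{eq: resolution}
	0\to Q_1\to Q_0\to\bbR(0)\to0.
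\end{equation}
For $\bsm\in\{0,1\}^g$, we define an object of $\sC_N$ and a vector in it by
\[
	Q_\bsm:=Q_{m_1}\boxtimes\cdots\boxtimes Q_{m_g},\qquad e_\bsm:=(\tau-1)^{m_1}\otimes\cdots\otimes(\tau-1)^{m_g},
\]
where the $\mu$-th copy of $\cG$ acts on the $\mu$-th tensor factor.

\begin{lemma}\label{lem: represent}
For $U$ in $\sC_N$, the map $f\mapsto f(e_\bsm)$ is an isomorphism $\Hom_{\sC_N}(Q_\bsm,U)\cong\cA^\bsm(U)$. Moreover, $Q_\bsm$ is projective in $\sC_N$.
\end{lemma}

\begin{proof}
By Remark \ref{rem: explicit}, a representation of $\cG_\bbC^g$ is the same as a finite dimensional graded left $E_0^{\otimes g}$-module: the generator $x_{ij}$ of the $\mu$-th factor acts by the component of $t_\mu$ which lowers $(r_\mu,s_\mu)$ by $(i,j)$. The left $E_0$-module $E_1$ is free on the $x_{ij}$. Hence $E_{m_1}\otimes\cdots\otimes E_{m_g}$ is free, with one generator in each degree satisfying $C_\bsm$. Every graded map from it to $U$ factors through $Q_\bsm$, since $U$ is in $\sC_N$, and $e_\bsm$ is the sum of the images of the generators. Thus $f\mapsto f(e_\bsm)$ is an isomorphism
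\[
	\Hom_{\sC_N}(Q_\bsm,U)\otimes_\bbR\bbC=\Hom_{\cG^g_\bbC}(Q_\bsm,U)\xrightarrow{\ \cong\ }U[C_\bsm].
\]
The right hand side is exact in $U$, so $Q_\bsm$ is projective.

It remains to identify the real morphisms. Since $\sigma(\tau-1)=(-\tau)^{-1}(\tau-1)$, we have $\sigma e_\bsm=\prod_\mu(-t_\mu)^{-m_\mu}e_\bsm$. If $f(e_\bsm)=v$, then the morphism $\sigma f\sigma$ therefore sends $e_\bsm$ to $\prod_\mu(-t_\mu)^{m_\mu}\ol v$. Hence $f=\sigma f\sigma$ if and only if $v\in\cA^\bsm(U)$.
\end{proof}

\subsection{The extension groups}

As usual, $\Ext^k(\bbR(0),U^\bullet)$ denotes the group of morphisms $\bbR(0)\to U^\bullet[k]$ in the bounded derived category $\sD^b$.

\begin{theorem}\label{thm: Ext}
For a bounded complex $U^\bullet$ in $\Rep_\bbR(\cG^g)$ and $k\in\bbZ$, we have an isomorphism
\[
	\Ext^k_{\Rep_\bbR(\cG^g)}(\bbR(0),U^\bullet)\cong H^k(\Lambda^\bullet(U^\bullet)),
\]
functorial in $U^\bullet$.
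\end{theorem}

\begin{proof}
Take $N$ so large that $U^\bullet$ is a complex in $\sC_N$, and let $Q_\bullet$ be the total complex of $[Q_1\to Q_0]^{\boxtimes g}$. By \eqref{eq: resolution}, the K\"unneth formula and Lemma \ref{lem: represent}, it is a projective resolution of $\bbR(0)$ in $\sC_N$. If $\bsm'$ is obtained from $\bsm$ by changing $m_\mu$ from $0$ to $1$, then the inclusion $Q_{\bsm'}\to Q_\bsm$ sends $e_{\bsm'}$ to $(t_\mu-1)e_\bsm$. Hence Lemma \ref{lem: represent} identifies $\Hom^\bullet(Q_\bullet,U^\bullet)$ with $\Lambda^\bullet(U^\bullet)$, with the usual signs for total complexes, and we obtain
\[
	\Hom_{\sD^b(\sC_N)}(\bbR(0),U^\bullet[k])\cong H^k(\Lambda^\bullet(U^\bullet)).
\]
These isomorphisms are compatible as $N$ grows, because the projections between the resolutions preserve the augmentation and the vectors $e_\bsm$. Any finite diagram of bounded complexes in $\Rep_\bbR(\cG^g)$ lies in some $\sC_N$. Since morphisms in the derived category, and equalities between them, are given by such diagrams, the direct limit over $N$ of the left hand side is $\Ext^k_{\Rep_\bbR(\cG^g)}(\bbR(0),U^\bullet)$.
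\end{proof}

\end{document}
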